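\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cat}{{}^\frown}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Non-wellfounded iterations of perfect set forcing\\
by composition of maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Kanovei's theorem that Sacks forcing can be
iterated along any partial order $I$, so that $\aleph_1$ is preserved
and the degrees of reals over the ground model are governed by the
initial segments of $I$.

Conditions are treated as maps and strengthened by composition. A
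fusion then needs only one pair of maps at each level, and one fusion
construction serves for the whole theorem, whether or not $I$ is
countable. The application to the Glimm--Effros property is recovered
as well.
\end{abstract}

\section*{Introduction}

An iteration of forcing is normally defined by recursion on its length.
This works when the length is an ordinal, as in Solovay and
Tennenbaum~\cite{st} and, for the perfect set forcing of
Sacks~\cite{sa}, in Baumgartner and Laver~\cite{bl}. It also works for
wellfounded partial orders (Groszek and Jech~\cite{gj}).

Without wellfoundedness, the conditions have to be described outright.
Groszek~\cite{g94} did this for Sacks forcing along reversed ordinals,
and Kanovei~\cite{k95,k99} along all partial orders. Our purpose is a
simpler proof of his theorem.

\begin{theorem}[Kanovei]\label{main}
Suppose that $M$ is a countable transitive model of $\mathrm{ZFC}$ and
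$I\in M$ is a partial order. Some generic extension $N=M[a]$, where
$a=\langle a_i:i\in I\rangle$ is a family of reals, preserves
$\aleph_1$ and has the following properties. Here $\xi\in M$ is any
initial segment of $I$, and $c$ is any real in $N$.
\begin{enumerate}
\item Each $a_i$ is Sacks generic over $M[\langle a_j:j<i\rangle]$.
\item $a_i\in M[a_j]$ whenever $i<j$.
\item $a_i\notin M[a\res\xi]$ whenever $i\in I\setminus\xi$.
\item If $\xi$ is countable in $M$ and $a_i\in M[c]$ for all
$i\in\xi$, then $a\res\xi\in M[c]$.
\item Either $c\in M[a\res\xi]$, or $a_i\in M[c]$ for some
$i\in I\setminus\xi$, but not both.
\end{enumerate}
\end{theorem}

Put $I_c=\{i:a_i\in M[c]\}$. The proof also shows that, for reals
$c,d\in N$, we have $c\in M[d]$ iff $I_c\subseteq I_d$. Whether $I_c$
determines $M[c]$ was left open in~\cite{k95}, but we do not claim this
as new: Notaro~\cite{no}, who treats products, refers to
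\cite[Theorem~1(2)]{k99} for it.

The conditions in~\cite{k95} are closed sets with a list of geometric
properties. In~\cite{k99}, and in the recent account by Kanovei and
Lyubetsky~\cite{kl}, they are the images of projection-keeping
homeomorphisms. Both versions perform fusion with splitting systems,
that is, arrays of sets whose projections must coincide or be disjoint
in a prescribed pattern. When one set is shrunk, the others have to be
repaired.

We use Kanovei's projection-keeping forcing, but work with the maps
themselves. The extensions of a condition $p$ are the compositions
$pk$, and \emph{the same $k$ can be applied to all nodes of a level at
once}. So the nodes of a fusion tree can be taken to be words
$p\,k_0^{u(0)}k_1^{u(1)}\cdots k_{n-1}^{u(n-1)}$, and their projections
fit together automatically. No splitting systems, amalgamation lemmas
or lemmas on Borel sets are needed. A single construction
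(Proposition~\ref{tree}) gives the preservation of $\aleph_1$, the
genericity of the $a_i$, and a criterion from which the statements on
degrees follow in a few lines.

Several other ingredients have precedents. For ordinal lengths,
projection-keeping maps underlie the prisms of Ciesielski and
Pawlikowski~\cite{cp}. Treating all nodes of a level alike is the idea
of the uniform trees of degree theory, see Lerman~\cite{le}. The
alternative in Proposition~\ref{tree}(b) descends from Sacks's
minimality argument and from Kanovei's alternative between reducing and
capturing. For products, Notaro~\cite{no} uses a similar alternative
for names, and changes coordinates one at a time much as we do in
Proposition~\ref{crit}. No result of these works is assumed below.

\subsection*{An application: failure of a Glimm--Effros dichotomy}

A \emph{separating family} for an equivalence relation is an
ordinal-indexed sequence of sets such that two points are equivalent
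iff they lie in the same terms of the sequence. Theorem~\ref{main} was
used in~\cite{k95} to show that the dichotomy of Harrington, Kechris
and Louveau~\cite{hkl} can fail for a $\Sigma^1_2$ relation, even with
real--ordinal definable (ROD) witnesses. We deduce this in
Section~\ref{sec:ge}.

\begin{theorem}[Kanovei]\label{ge}
Consistently with $\mathrm{ZFC}$, the relation $L[x]=L[y]$ on the reals
has no ROD separating family and no uncountable ROD set of pairwise
inequivalent reals.
\end{theorem}

\section{Notation and conditions}\label{sec:cond}

This section takes place in $M$. We may assume $I\ne\emptyset$.

\emph{Initial segments.} The letters $\xi,\eta$ denote initial segments
of $I$ that belong to $M$. Examples are $[{<}i]=\{j:j<i\}$ and the
similarly defined $[{\le}i]$ and $[{\not\ge}i]$. Note that $i\in\xi$
implies $[{\le}i]\subseteq\xi$, while $i\notin\xi$ implies
$\xi\subseteq[{\not\ge}i]$.

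\emph{The space.} Let $\Omega=(2^\omega)^I$, with the compact product
topology. A \emph{position} is a pair $(i,m)\in I\times\omega$, and
$x(i)(m)$ is the \emph{bit} of $x$ at this position. We write
$x\equiv_\xi y$ for $x\res\xi=y\res\xi$. For maps
$k,l:\Omega\to\Omega$, we write $k\equiv_\xi l$ if
$k(x)\equiv_\xi l(x)$ for all $x$.

\begin{definition}
A \emph{condition} is a continuous map $p:\Omega\to\Omega$ such that
\begin{enumerate}
\item[P-1.] for all $\xi,x,y$: \ $x\equiv_\xi y$ iff
$p(x)\equiv_\xi p(y)$;
\item[P-2.] the \emph{support}
$\{i:p(x)(i)\ne x(i)\text{ for some }x\}$ is countable.
\end{enumerate}
The set $\PP$ of all conditions is preordered by: $q\le p$ ($q$
\emph{extends} $p$) iff $\ran q\subseteq\ran p$.
\end{definition}

The identity is a condition, and the composition $pk$ of two conditions
is a condition. By P-1,
\begin{equation}\label{comp}
k\equiv_\xi k'\ \text{ and }\ l\equiv_\xi l'
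\quad\text{imply}\quad kl\equiv_\xi k'l'.
\end{equation}

\begin{lemma}\label{cone}
For each $p\in\PP$, the map $k\mapsto pk$ is an order isomorphism of
$\PP$ onto $\{q:q\le p\}$. If $U\subseteq\PP$ is dense open and
$r_1,\dots,r_n\in\PP$, then there is one $t\in\PP$ with
$r_1t,\dots,r_nt\in U$.
\end{lemma}

\begin{proof}
By P-1 for $\xi=I$ and compactness, $p$ is a homeomorphism onto its
range. If $q\le p$, then $k=p^{-1}q$ is continuous and inherits P-1 and
P-2 from $p$ and $q$. The order is preserved both ways since $p$ is
injective. For the second claim, choose $t_1,\dots,t_n$ successively
with $r_jt_1\cdots t_j\in U$, and let $t=t_1\cdots t_n$.
\end{proof}

\emph{Basic conditions.} For $x\in\Omega$, finite $F\subseteq I$ and
$n\in\omega$, let $\sigma_{x,F,n}$ be the map that prefixes
$x(j)\res n$ to the $j$-th coordinate for each $j\in F$, and leaves the
other coordinates alone. These maps are conditions, and their ranges
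form a neighbourhood base at $x$.

We say that $p$ \emph{fixes} a position if the bit of $p(y)$ there does
not depend on $y$. Given $r\in\PP$, $x\in\Omega$ and finitely many
positions, continuity shows that for all large enough $F$ and $n$ the
condition $r\sigma_{x,F,n}$ fixes these positions, at the values they
have in $r(x)$.

\begin{lemma}\label{tables}
Let $p\in\PP$ and $i\in I$. Each bit of $p(x)(i)$ is a Boolean function
of finitely many bits of $x\res[{\le}i]$. Each bit of $x(i)$ is a
Boolean function of finitely many bits of $p(x)\res[{\le}i]$.
\end{lemma}

\begin{proof}
Suppose that $f:\Omega\to2^A$ and $g:\Omega\to2$ are continuous, and
$g$ is constant on the fibres of $f$. The compact sets $f[g^{-1}(0)]$
and $f[g^{-1}(1)]$ are disjoint, so a clopen set separates them. Thus
$g(x)$ is a Boolean function of finitely many bits of $f(x)$. By P-1,
both claims are instances of this.
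\end{proof}

\section{Generic points and homogeneity}\label{sec:gen}

Generic filters are $\PP$-generic over $M$. Formulas may contain
parameters from $M$ and a predicate for $M$.

We use one standard fact on intermediate models (see~\cite{gr}). If $y$
is a subset of a set in $M$, and $y$ lies in a generic extension, then
every element of the $\mathrm{ZFC}$ model $M[y]$ is definable in that
extension from $y$ and parameters in $M$. Indeed, with $y$ coded as a
set of ordinals, $M[y]$ is the union of the models $L[z,y]$, where
$z\in M$ is a set of ordinals. We write $\tau(y)$ for the set given by
such a definition $\tau$.

The formulas of Lemma~\ref{tables} define $p(b)$ for points $b$ outside
$M$ too. An identity between Boolean functions of finitely many bits
holds for all points once it holds for those in $M$. So compositions,
the relations $k\equiv_\xi l$, and the formulas recovering $b$ from
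$p(b)$ remain valid. In particular, for $b$ in a generic extension,
\begin{equation}\label{same}
M[p(b)\res\xi]=M[b\res\xi].
\end{equation}

The conditions fixing a given position are dense. The \emph{point} of a
generic filter $G$ is the family $a\in(2^\omega)^I$ whose bits are
those fixed by members of $G$. Its canonical name is $\dot a$, and
$a_i=a(i)$.

\begin{lemma}\label{shift}
Let $G$ be generic with point $a$, and let $p\in\PP$.
\begin{enumerate}
\item[(i)] $M[G]=M[a]$.
\item[(ii)] The filter $pG$ generated by $\{pk:k\in G\}$ is generic,
its point is $p(a)$, and $M[pG]=M[G]$. Every generic filter containing
$p$ has this form.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We show that $r\in G$ iff every finite pattern of bits occurring in
$a$ occurs in some point of $\ran r$. If $r\in G$, take an extension of
$r$ in $G$ that fixes the positions concerned. For the converse, let
$s\not\le r$, and pick $x$ with $s(x)\notin\ran r$. Since $\ran r$ is
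closed, some finite pattern occurs in $s(x)$ but nowhere in $\ran r$,
and some $s\sigma_{x,F,n}$ fixes it. By density, $G$ contains either an
extension of $r$ or a condition fixing such a pattern.

(ii) Everything but the formula for the point follows from
Lemma~\ref{cone}. A given bit of $p(x)$ depends on finitely many bits
of $x$. If $k\in G$ fixes them, then $pk$ fixes the given bit at its
value in $p(a)$.
\end{proof}

\begin{corollary}\label{sym}
If $k\equiv_\xi l$, then $k$ and $l$ force the same statements
$\varphi(\dot a\res\xi)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{shift}, $k$ forces $\varphi(\dot a\res\xi)$ iff
$\varphi(k(b)\res\xi)$ holds in $M[b]$ for every generic point $b$. The
same is true of $l$, and $k(b)\res\xi=l(b)\res\xi$.
\end{proof}

\section{Fusion}\label{sec:fus}

The constructions of this section and the next are made in $M$.

\begin{definition}
An \emph{$i$-fork} is a pair $(k^0,k^1)$ of conditions such that
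$k^0\equiv_{[\not\ge i]}k^1$, but
$k^0(x)\not\equiv_{[\le i]}k^1(y)$ for all $x,y$.
\end{definition}

For example, the two maps that prefix $0$ and $1$ to the $i$-th
coordinate form an $i$-fork. If $(k^0,k^1)$ is an $i$-fork and
$l^0\equiv_{[\not\ge i]}l^1$, then $(k^0l^0,k^1l^1)$ is an $i$-fork
by~\eqref{comp}. We call it a \emph{refinement} of $(k^0,k^1)$.

Let $\zeta\subseteq I$ be countable and nonempty, and list
$\zeta\times\omega$ without repetitions as $(i_n,m_n)$, $n\in\omega$.
For a point $x$, define $\hat x\in2^\omega$ by
$\hat x(n)=x(i_n)(m_n)$.

\begin{definition}
A \emph{fusion tree} (for this list) is a family of conditions $p_u$,
$u\in2^{<\omega}$, with supports included in $\zeta$, such that for
every $n$:
\begin{enumerate}
\item[T-1.] there is one $i_n$-fork $(k_n^0,k_n^1)$ with
$p_{u\cat\eps}=p_uk_n^\eps$ for all $u\in2^n$ and $\eps\in\{0,1\}$;
\item[T-2.] each $p_u$, $u\in2^n$, fixes the first $n$ positions of the
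list.
\end{enumerate}
\end{definition}

Two binary sequences of equal length \emph{agree over $\xi$} if they
coincide at every $n$ in their domain with $i_n\in\xi$. If
$i_n\notin\xi$, then $k_n^0\equiv_\xi k_n^1$. So \eqref{comp} gives,
for finite $u,v$ extending $w$,
\begin{equation}\label{words}
\text{if $u,v$ agree over $\xi$, then $p_u=p_wk$ and $p_v=p_wl$ with
$k\equiv_\xi l$.}
\end{equation}
In particular, $p_u\equiv_\xi p_v$ in this case.

\begin{lemma}\label{fusion}
For any fusion tree, $q(x)=\lim_np_{\hat x\res n}(x)$ defines a
condition $q\le p_\emptyset$, the \emph{fusion} of the tree. If $H$ is
generic with point $b$, then $p_{\hat b\res n}\in qH$ for all $n$.
\end{lemma}

\begin{proof}
Outside $\zeta$, all terms of the sequence coincide with $x$. The bit
at the $n$-th position of the list is fixed by $p_{\hat x\res(n+1)}$,
hence by all later conditions, at the same value. So the limit exists,
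and $q$ is continuous and satisfies P-2. The ranges of the
$p_{\hat x\res n}$ are closed and decreasing, so
\begin{equation}\label{inrange}
q(x)\in\ran p_{\hat x\res n}\quad\text{for all }n.
\end{equation}

We verify P-1. If $x\equiv_\xi y$, then $\hat x,\hat y$ agree over
$\xi$. Hence $p_{\hat x\res n}(x)\equiv_\xi p_{\hat y\res n}(y)$ for
all $n$, and $q(x)\equiv_\xi q(y)$.

Now let $x\not\equiv_\xi y$. If $x,y$ differ on $\xi\setminus\zeta$,
so do $q(x),q(y)$. Otherwise, take the least $n$ with $i_n\in\xi$ and
$\hat x(n)\ne\hat y(n)$; say $\hat x(n)=0$. Put $u=\hat x\res n$ and
$v=\hat y\res n$, so that $p_u\equiv_\xi p_v$. By~\eqref{inrange},
$q(x)=p_uk_n^0(x')$ and $q(y)=p_vk_n^1(y')$ for some $x',y'$. As
$[{\le}i_n]\subseteq\xi$, we have
$k_n^0(x')\not\equiv_\xi k_n^1(y')$. By P-1 for $p_u$,
\[
q(x)=p_uk_n^0(x')\ \not\equiv_\xi\ p_uk_n^1(y')\ \equiv_\xi\ q(y).
\]

Finally, if $k\in H$ fixes the first $n$ positions of the list, then
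$qk\le p_{\hat b\res n}$ by~\eqref{inrange}.
\end{proof}

\section{Reducibility of names}\label{sec:red}

By a \emph{name} $\dot f$ we now mean a name forced to be a function
from $\omega$ (or from $2^{<\omega}$, identified with $\omega$) into a
set of $M$.

\begin{definition}
Two conditions are \emph{$\dot f$-apart} if they force different values
on some $\dot f(m)$. A condition $r$ \emph{reduces $\dot f$ to $\xi$}
if $rk$ and $rl$ are never $\dot f$-apart when $k\equiv_\xi l$.
\end{definition}

This property passes to extensions of $r$, by Lemma~\ref{cone}
and~\eqref{comp}. It also passes to larger initial segments.

\begin{lemma}\label{red}
{\rm(i)} Let $G$ be generic with point $a$. If the value of $\dot f$
belongs to $M[a\res\xi]$, then some $r\in G$ reduces $\dot f$ to $\xi$.

{\rm(ii)} No condition reduces $\dot a_i$ to $[{\not\ge}i]$.
\end{lemma}

\begin{proof}
(i) Take $r\in G$ forcing $\dot f=\tau(\dot a\res\xi)$ for a definition
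$\tau$. If $k\equiv_\xi l$, then $rk\equiv_\xi rl$, and
Corollary~\ref{sym} applies.

(ii) Let $r\in\PP$, and let $x,y$ differ exactly at the coordinate $i$.
By P-1, $r(x)$ and $r(y)$ coincide on $[{<}i]$ but not on $[{\le}i]$.
So they differ at some position $(i,m)$. For large $F$ and $n$, the
conditions $r\sigma_{x,F,n}$ and $r\sigma_{y,F,n}$ are
$\dot a_i$-apart, although
$\sigma_{x,F,n}\equiv_{[\not\ge i]}\sigma_{y,F,n}$.
\end{proof}

\begin{proposition}\label{tree}
Let $p\in\PP$, and let $\dot c,\dot d$ be names. There is a fusion tree
with $p_\emptyset\le p$ such that, for all $n$, $u\in2^n$ and
$\dot f\in\{\dot c,\dot d\}$:
\begin{enumerate}
\item[(a)] $p_u$ decides $\dot f\res n$;
\item[(b)] either $p_u$ reduces $\dot f$ to $[{\not\ge}i_n]$, or no
extension of $p_u$ does so and $p_{u\cat0},p_{u\cat1}$ are
$\dot f$-apart.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a countable $E\prec H_\theta$, with $\theta$ large, containing
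$I,\PP,p,\dot c,\dot d$. Put $\zeta=E\cap I$ and list
$\zeta\times\omega$. Each step below involves finitely many parameters
from $E$, so all conditions can be chosen in $E$. Their supports are
then included in $\zeta$.

Let $U_n$ be the set of conditions that fix the first $n$ positions of
the list and, for each $\dot f\in\{\dot c,\dot d\}$, decide
$\dot f\res n$ and either reduce $\dot f$ to $[{\not\ge}i_n]$ or have
no extension that does. This set is dense open. Choose
$p_\emptyset\in U_0$ below $p$.

Suppose that $p_u\in U_n$ is defined for all $u\in2^n$, and put
$\eta=[{\not\ge}i_n]$. We start with any $i_n$-fork and refine it once
for each pair $u,\dot f$ such that no extension of $p_u$ reduces
$\dot f$ to $\eta$.

Let $(k^0,k^1)$ be the current fork. Since $p_uk^0$ does not reduce
$\dot f$ to $\eta$, there are $l\equiv_\eta l'$ such that $p_uk^0l$ and
$p_uk^0l'$ force different values on some $\dot f(m)$. Choose $t$ such
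that $p_uk^1lt$ decides $\dot f(m)$. Its value differs from at least
one of those two. So for a suitable $l''\in\{l,l'\}$, the refinement
$(k^0l''t,\,k^1lt)$ makes the two successors of $p_u$ $\dot f$-apart.
Later refinements only extend these successors, so they stay apart.

After all pairs have been treated, Lemma~\ref{cone} gives one $t$ with
$p_uk^\eps t\in U_{n+1}$ for all $u\in2^n$ and $\eps\in\{0,1\}$. Let
$(k_n^0,k_n^1)=(k^0t,k^1t)$.
\end{proof}

Consider such a tree, with fusion $q$. For $\dot f\in\{\dot c,\dot d\}$
and $\beta\in2^\omega$, not necessarily in $M$, let $f_\beta$ be the
function such that $p_{\beta\res n}$ forces
$\dot f\res n=f_\beta\res n$ for every $n$. Lemma~\ref{fusion}
and~\eqref{words}, respectively, give:
\begin{enumerate}
\item[F-1.] If $H$ is generic with point $b$, then the value of
$\dot f$ under $qH$ is $f_{\hat b}$.
\item[F-2.] If $p_w$ reduces $\dot f$ to $\xi$, and $\beta,\gamma$
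extend $w$ and agree over $\xi$, then $f_\beta=f_\gamma$.
\end{enumerate}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Fix a generic $G$ with point $a$, and let $N=M[G]=M[a]$. Given $p\in G$
and names $\dot c,\dot d$, by density we can choose the tree of
Proposition~\ref{tree} so that its fusion $q$ belongs to $G$. Then
$G=qH$ and $a=q(b)$ for a generic $H$ with point $b$.

\subsection*{Preservation of $\aleph_1$}

Let $c:\omega\to\omega_1^M$ belong to $N$, and choose a tree as above
with $\dot d=\dot c$. By F-1, each value of $c$ is one of those decided
by the conditions $p_u$. These values form a countable set in $M$, so
$c$ is not onto.

\subsection*{The degrees: statements 2--5}

For each real $c\in N$ fix a name $\dot c$, the canonical one in the
case of $a_i$. Put
\[
D(\dot c)=\{i\in I:\text{no $r\in G$ reduces $\dot c$ to
$[{\not\ge}i]$}\}.
\]
This set is downward closed, though it need not belong to $M$. By
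Lemma~\ref{red},
\begin{equation}\label{D}
c\in M[a\res\xi]\ \text{ implies }\ D(\dot c)\subseteq\xi,
\qquad\text{and}\qquad D(\dot a_i)=[{\le}i].
\end{equation}

\begin{proposition}\label{crit}
If $D(\dot c)\subseteq D(\dot d)\cup\xi$, then $c\in M[d,a\res\xi]$.
\end{proposition}

\begin{proof}
Let $p\in G$ force the inclusion, and choose the tree, $q$ and $b$ as
above. By F-1, $c=c_{\hat b}$ and $d=d_{\hat b}$. We claim:
\begin{quote}
\emph{if $\beta,\gamma\in2^\omega$ agree over $\xi$ and
$d_\beta=d_\gamma$, then $c_\beta=c_\gamma$.}
\end{quote}
Let $n$ be the first place where $\beta$ and $\gamma$ differ, and put
$u=\beta\res n$. Then $i_n\notin\xi$, and $p_{u\cat0},p_{u\cat1}$ are
not $\dot d$-apart. By (b), $p_u$ reduces $\dot d$ to
$[{\not\ge}i_n]$, so it forces $i_n\notin D(\dot d)$. As $p_u\le p$, it
also forces $i_n\notin D(\dot c)$. Hence some extension of $p_u$
reduces $\dot c$ to $[{\not\ge}i_n]$, and by (b), $p_u$ itself does.

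By F-2 for the segment $[{\not\ge}i_n]$, changing the $n$-th digit of
$\beta$ changes neither $c_\beta$ nor $d_\beta$. The new pair satisfies
the same hypotheses and coincides on a longer initial part. For any
$m$, finitely many such steps lead to $\beta'$ with
$\beta'\res m=\gamma\res m$ and $c_{\beta'}=c_\beta$. Thus
$c_\beta\res m=c_\gamma\res m$, which proves the claim.

The model $M[d,a\res\xi]$ contains $b\res\xi$ by~\eqref{same}. So it
contains the tree of all $u\in2^{<\omega}$ such that $u$ agrees with
$\hat b\res|u|$ over $\xi$ and $p_u$ forces $\dot d\res|u|=d\res|u|$.
This tree is infinite, since it contains every $\hat b\res n$. By
K\"onig's lemma it has a branch $\gamma$ in $M[d,a\res\xi]$. By the
claim, $c=c_\gamma$, and $c_\gamma$ belongs to this model.
\end{proof}

Taking $d\in M$, and then $\xi=\emptyset$, we get
\begin{equation}\label{two}
D(\dot c)\subseteq\xi\ \Rightarrow\ c\in M[a\res\xi],
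\qquad\quad
D(\dot c)\subseteq D(\dot d)\ \Rightarrow\ c\in M[d].
\end{equation}

\emph{Statement 2.} If $i<j$, then $D(\dot a_i)\subseteq D(\dot a_j)$
by~\eqref{D}. Apply~\eqref{two}.

\emph{Statement 3.} If $a_i\in M[a\res\xi]$, then
$i\in D(\dot a_i)\subseteq\xi$ by~\eqref{D}.

Next we check that $D(\dot c)=I_c$. If $i\in D(\dot c)$, then
$D(\dot a_i)\subseteq D(\dot c)$, so $a_i\in M[c]$. If
$i\notin D(\dot c)$, then $D(\dot c)\subseteq[{\not\ge}i]$, so
$c\in M[a\res[{\not\ge}i]]$, and this model omits $a_i$ by statement~3.
In particular, $c\in M[d]$ iff $I_c\subseteq I_d$.

\emph{Statement 4.} Using an enumeration of $\xi$ in $M$, code
$a\res\xi$ by a real $c'$. Then
$D(\dot c')\subseteq\xi\subseteq I_c=D(\dot c)$, so $c'\in M[c]$.

\emph{Statement 5.} If $I_c\subseteq\xi$, then $c\in M[a\res\xi]$
by~\eqref{two}. Otherwise $a_i\in M[c]$ for some $i\notin\xi$. The two
cases exclude each other by statement~3.

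\subsection*{Sacks genericity: statement 1}

A \emph{scheme} is a map $e:2^{<\omega}\to2^{<\omega}$ such that
$e(w\cat0)$ and $e(w\cat1)$ are incomparable extensions of $e(w)$, for
all $w$. It induces a continuous injection
$\bar e(z)=\bigcup_ne(z\res n)$ of $2^\omega$ into itself. Every
perfect set is the range of some $\bar e$.

Fix $i$ and put $\eta=[{<}i]$. We must show that each dense subset
$S\in M[a\res\eta]$ of the Sacks forcing of $M[a\res\eta]$ contains a
tree having $a_i$ as a branch. Write $S=\tau(a\res\eta)$. Let $p$ be
any condition forcing that $\tau(\dot a\res\eta)$ is such a dense set.
It suffices to find an extension of $p$ forcing that $\dot a_i\in[T]$
for some $T\in\tau(\dot a\res\eta)$.

For a point $x$ with $x\res\eta=y$ and $x(i)=z$, write
\[
p(y)=p(x)\res\eta,\qquad g_y(z)=p(x)(i).
\]
By Lemma~\ref{tables} these are well defined, also outside $M$, and
$g_y$ is a continuous injection coded in $M[y]$. Let $\varphi(y,e)$ be
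the statement
\begin{quote}
$e$ is a scheme, and $g_y\circ\bar e$ maps $2^\omega$ into $[T]$ for
some $T\in\tau(p(y))$.
\end{quote}

\emph{Finding a scheme.} Take any generic $H$ with point $b$, and put
$y=b\res\eta$. By Lemma~\ref{shift} and~\eqref{same}, $\tau(p(y))$ is
dense in the Sacks forcing of $M[p(y)]=M[y]$. In $M[y]$, the perfect
set $\ran g_y$ therefore includes $[T]$ for some $T\in\tau(p(y))$, and
the perfect set $g_y^{-1}[T]$ equals $\ran\bar e$ for a scheme $e$. The
inclusion $\ran(g_y\circ\bar e)\subseteq[T]$ is arithmetical in the
codes, so $\varphi(y,e)$ holds in $M[H]$.

Let $\dot e$ be a name for $e$ that is forced to be a scheme. By
Lemma~\ref{red}(i), some $k\in H$ reduces $\dot e$ to $\eta$ and forces
$\varphi(\dot a\res\eta,\dot e)$.

\emph{Turning it into a condition.} In $M$, apply
Proposition~\ref{tree} to $k$, with both names equal to $\dot e$. Let
$q\le k$ be the fusion. Each $e_{\hat x}$ is a scheme, since each of
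its finite parts is forced by some condition to be part of $\dot e$. It
depends continuously on $x$, and by F-2 it depends only on $x\res\eta$.
Define
\[
l(x)(j)=
\begin{cases}
q(x)(j)&\text{if }j<i,\\
\bar e_{\hat x}(x(i))&\text{if }j=i,\\
x(j)&\text{otherwise.}
\end{cases}
\]
This map is continuous and has countable support. To check P-1 for
$\xi$, note that $x\equiv_{\xi\cap\eta}x'$ iff
$l(x)\equiv_{\xi\cap\eta}l(x')$, by P-1 for $q$. Suppose that these
relations hold and $i\in\xi$. Then $\eta\subseteq\xi$, so $x$ and $x'$
give the same scheme, and $x(i)=x'(i)$ iff $l(x)(i)=l(x')(i)$. The
remaining coordinates are unchanged by $l$. Thus $l\in\PP$.

\emph{The condition $pl$ is as required.} Every generic filter
containing $pl$ has the form $plH$, where $H$ is now an arbitrary
generic filter, with point $b$. Put $y=l(b)\res\eta=q(b)\res\eta$.
Since $k\in qH$, F-1 shows that $\varphi(y,e_{\hat b})$ holds in
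$M[qH]=M[H]=M[plH]$. The point $a'=p(l(b))$ of $plH$ satisfies
\[
a'\res\eta=p(y),\qquad a'(i)=g_y\bigl(\bar e_{\hat b}(b(i))\bigr).
\]
Hence $a'(i)\in[T]$ for some $T\in\tau(a'\res\eta)$. This completes the
proof of Theorem~\ref{main}.\qed

\section{The equiconstructibility relation}\label{sec:ge}

We prove Theorem~\ref{ge}. As in~\cite{k95}, let $M$ satisfy $V=L$, and
let $I=\omega_1^M\times\mathbb Z$, ordered lexicographically. A proper
downward closed subset of $I$ has the form $\alpha\times\mathbb Z$ or
$[{\le}i]$. So it belongs to $M$ and is countable there.

By F-1 and~\eqref{same}, each real $c\in N$ lies in $M[a\res\eta]$ for
a countable $\eta$, namely one that includes the set $\zeta$ of its
fusion tree. Hence $I_c$ is proper, and $L[c]=M[a\res I_c]$ in $N$ by
statements 4 and~5. The equivalence classes are therefore the sets
\[
K_\xi=\{c:M[c]=M[a\res\xi]\},\qquad\xi\ne I,
\]
which are nonempty and, by statement~3, distinct.

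By~\eqref{same}, $K_\xi$ is the same set whether it is computed from a
generic point $b$ or from $k(b)$. So the proof of Corollary~\ref{sym}
also covers statements that mention the sets $K_\xi$. Likewise,
Lemma~\ref{red}(i) covers functions whose definitions mention them.

Any ROD set in $N$ is definable from parameters in $M$ and $a\res\eta$,
for some $\eta=\alpha\times\mathbb Z$ with $\alpha<\omega_1$.

\emph{Inequivalent sets.} Suppose that a set $S$ of pairwise
inequivalent reals is so defined. Each $c\in S$ is the only member of
$S\cap K_{I_c}$. Hence some $r\in G$ reduces $\dot c$ to $\eta$, and
$I_c\subseteq\eta$. There are only countably many initial segments of
$\eta$, so $S$ is countable.

\emph{Separating families.} Suppose that a separating family is so
defined. Put $i=(\alpha,0)$ and $i'=(\alpha,1)$. Some term of the
family, or its complement, is a set $X=\tau(a\res\eta)$ that includes
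$K_{[\le i]}$ and is disjoint from $K_{[\le i']}$. Let $p\in G$ force
$K_{[\le i]}\subseteq\tau(\dot a\res\eta)$. Let $p'$ act as $p$ on
$\eta$ and as the identity elsewhere. Then $p'$ is a condition,
$p\le p'$ and $p'\equiv_\eta p$. So $p'$ belongs to $G$ and forces the
same inclusion.

Let $\pi$ be the automorphism of $I$ that sends each $(\alpha,n)$ to
$(\alpha,n+1)$ and fixes all other elements. Conjugation by
$x\mapsto x\circ\pi$ is an automorphism of $\PP$ that fixes $p'$. It
carries $G$ to a generic filter containing $p'$, with the same
extension $N$ and with point $a'=a\circ\pi$. Now $a'\res\eta=a\res\eta$
and $M[a'\res[{\le}i]]=M[a\res[{\le}i']]$. The inclusion forced by $p'$
thus says that $K_{[\le i']}\subseteq X$, a contradiction.\qed

\end{document}
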